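\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\par}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\opt}{\mathrm{OPT}}

\begin{document}

\title{Optimal Online and Constant-Factor Offline Algorithms\\ for Block-Aware Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies block-aware caching. Pages are grouped into blocks, and evicting several pages of one block together costs the same as evicting one of them. For a cache of size $k$, the previous guarantees were an $O(\log^2 k)$-competitive randomized online algorithm and an $O(\log k)$-approximation offline. This paper gives an $O(\log k)$-competitive algorithm, which is optimal, and the first $O(1)$-approximation. The offline result also holds when fetching is charged instead of eviction. Both results allow pages of different sizes. When block costs differ by a factor $\Delta$, both bounds grow by $O(\log \Delta)$. Offline, the ratio is also $O(\log\log \beta)$ for arbitrary costs and blocks of $\beta$ unit pages. With general sizes the offline bounds are tight unless P${}={}$NP.

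The algorithms adapt the job cover inequalities and the iterated sampling that Moseley developed for scheduling on identical machines. The main new ingredient is an online rounding procedure that loses only a constant factor.
\end{abstract}

\section{Introduction}

Storage systems move data in units larger than the units that programs request. A cache may hold single items while the device below it reads and writes whole blocks. Touching a block is then the expensive step, and it matters little how many of its items are transferred.

\medskip
\noindent\textbf{Caching Model:} There is a cache of size $k$, and the pages are partitioned into \emph{blocks} of at most $\beta$ pages. Pages are requested one at a time, and the requested page must be placed in the cache. In the \emph{eviction model}, the algorithm pays $c_B$ in every step in which it evicts at least one page of block $B$, and fetching is free. In the \emph{fetching model} the roles are exchanged. The basic problem has pages of size one and $c_B=1$. This paper also allows arbitrary sizes and costs, and so covers the following problems.

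\begin{itemize}
\item \textbf{Paging:} Each block is one page, and all sizes and costs equal one.
\item \textbf{Generalized Caching:} Each block is one page, with arbitrary size and cost.
\item \textbf{Block-Aware Caching:} Sizes equal one and the blocks are arbitrary.
\end{itemize}

Beckmann, Gibbons and McGuffey \cite{BGM} introduced caching with blocks. The best bounds we know of are those of Coester, Levin, Naor and Talmon \cite{CLNT}. For the basic problem in the eviction model they give an $O(\log k)$-approximation and an $O(\log^2 k)$-competitive randomized algorithm. The known lower bound on the competitive ratio is the $\Omega(\log k)$ inherited from paging \cite{Fiat}. For the fetching model they show that the natural linear program (LP) has integrality gap $\Omega(\beta)$, and that every randomized online algorithm has ratio $\Omega(\beta+\log k)$.

The barrier in the eviction model is rounding. An $O(\log k)$-competitive \emph{fractional} solution is known \cite{CLNT}, but turning it into an integral one costs another factor of $\log k$. Two questions were left open. What is the randomized competitive ratio? Is there a constant approximation offline?

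\medskip
\noindent\textbf{Results:} This paper answers both questions. Let $\Delta$ be the ratio of the largest to the smallest block cost, and assume $k\ge 2$.

\begin{theorem}\label{thm:online}
In the eviction model there is a randomized online algorithm that is $O(\log k\cdot\log (2\Delta))$-competitive against an oblivious adversary. In particular, the randomized competitive ratio for equal block costs is $\Theta(\log k)$.
\end{theorem}

Offline, the dependence on $\Delta$ can be capped. Let $s^*$ be the largest total size of a block and let $\lambda=\min\{\beta,\,1+\log_2 s^*\}$. For pages of size one, $\lambda\le 1+\log_2\beta$.

\begin{theorem}\label{thm:offline}
In both models there is a randomized algorithm with expected polynomial running time and expected approximation ratio $O(\log(2\min\{\Delta,\lambda\}))$. In particular, equal block costs admit an $O(1)$-approximation.
\end{theorem}

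Neither parameter in this bound can be improved when pages have sizes. The proof is in Appendix~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that, in both models and with sizes written in binary, it is NP-hard to approximate the optimum within $\gamma\log\max\{\Delta,\lambda\}$.
\end{theorem}

\medskip
\noindent\textbf{Overview of Technical Contributions:} The approach comes from Moseley's work on general cost scheduling \cite{Moseley}. That work represents a schedule by its completion times alone. Its job cover inequalities fix a vector $D$ of times already granted to the jobs, and they require the remaining demand to be covered with each contribution capped at that demand. Its rounding samples at a low rate and then samples again only the variables that are critical for a violated constraint. A union bound over all constraints is avoided because a few constraints act as witnesses for the rest.

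Here the role of completion times is played by \emph{flush times}, at which a whole block is evicted. The vector $D$ records the last flush of each block. The resulting inequalities are the submodular cover constraints already used in \cite{CLNT}. What is new is how they are rounded.

Three features distinguish caching from the scheduling problem. The value of a flush decays as the evicted pages are requested again. Two flushes of the same block do not add up. Finally, the input may be revealed online.

The first rounding algorithm cuts time into epochs in which the LP spends little. Within an epoch the demand only rises and the value of every earlier flush only falls. The last constraint of the epoch is therefore a witness for all the others. An online algorithm does not know this constraint. When its sample fails, it samples again among the flushes that currently cover at least half of the demand, then a quarter, and so on. The analysis shows that either few such rounds are needed, or the first sample was exponentially unlikely to fail.

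The second algorithm handles arbitrary costs offline and is closer to the scheme of \cite{Moseley}. It raises the sampling rate from phase to phase, and each flush has at most $\lambda$ witnesses.

\medskip
\noindent\textbf{Other Related Work}

\medskip
\noindent\textbf{Caching.} Weighted paging and generalized caching both have randomized competitive ratio $\Theta(\log k)$ \cite{BBN,ACER}. For generalized caching, this bound was reached by removing a logarithmic loss from the rounding of \cite{BBN2}. Offline, generalized caching has a $4$-approximation \cite{BarNoy}.

\medskip
\noindent\textbf{Covering.} Capping contributions at the residual demand goes back to Wolsey \cite{Wolsey} and Carr et al.\ \cite{Carr}. The iterated sampling of \cite{Moseley} builds on quasi-uniform sampling \cite{Var,Chan,IM}. Bansal and Batra \cite{BB} give an $O(\log s)$-approximation for covering demands on a line by piecewise linear profiles with $s$ pieces. This is the closest analogue of the $O(\log\lambda)$ bound above. Their profiles add up, whereas flushes of one block do not.

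\section{Preliminaries}

Each page $p$ has an integer size $s(p)$ between $1$ and $k$, and $s(A)$ is the total size of a set $A$ of pages. Block costs are positive integers between $c_{\min}$ and $c_{\max}$. The requests are $p_1,\dots,p_T$. A \emph{schedule} is a sequence of sets $C_1,\dots,C_T$ with $p_t\in C_t$ and $s(C_t)\le k$. We put $C_0=\emptyset$. The eviction model charges $c_B$ for each $t$ at which $C_{t-1}\setminus C_t$ meets $B$. The fetching model charges $c_B$ for each $t$ at which $C_t\setminus C_{t-1}$ meets $B$. Offline, we may assume that every page is requested. Unless stated otherwise the model is eviction, and $\opt$ is the optimal cost.

\section{Caching with Fixed Flush Times}\label{sec:flush}

This section shows that it suffices to decide when each block is evicted. A \emph{flush} is a pair $f=(B,\tau)$. It evicts all of $B$ at step $\tau$, just before $p_\tau$ is loaded, and costs $c_f=c_B$. For a set $F$ of flushes, let $\ell_F(B,t)$ be the time of the last flush of $B$ in $F$ at or before $t$, or $0$ if there is none. A page of $B$ is \emph{resident} at time $t$ if it is requested during $[\ell_F(B,t),t]$. Let $R_F(t)$ be the set of resident pages. Call $F$ \textbf{valid} if $s(R_F(t))\le k$ for all $t$.

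\begin{lemma}\label{lem:flush}
A valid set of flushes gives a schedule of no greater cost, and this conversion is online. Conversely, a schedule gives a valid set of flushes of the same cost.
\end{lemma}
\begin{proof}
Given $F$, take $C_t=R_F(t)$. A page leaves only when its block is flushed. Given a schedule, let $F$ contain the pairs $(B,t)$ for which it pays. A page in $R_F(t)$ was in the cache at its last request, and no page of its block has been evicted since. Hence $R_F(t)\subseteq C_t$.
\end{proof}

Offline, the two models are related by reversing time. Let $c_{\rm all}=\sum_B c_B$.

\begin{lemma}\label{lem:reverse}
If a schedule has fetching cost $Y$, then its reversal is a schedule for the reversed requests with eviction cost between $Y-c_{\rm all}$ and $Y$. Hence a $\rho$-approximation for the eviction model gives a $(\rho+1)$-approximation for the fetching model.
\end{lemma}
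\begin{proof}
Fetches at steps $2,\dots,T$ correspond exactly to the evictions of the reversal. The first step costs at most $c_{\rm all}$. Every block must be fetched at least once, so the fetching optimum is at least $c_{\rm all}$.
\end{proof}

\section{Strengthened Linear Program with Block Cover Inequalities}\label{sec:lp}

Fix a set $D$ of flushes, thought of as already performed. The \emph{demand} at time $t$ is $V_D(t)=s(R_D(t))-k$. For $f=(B,\tau)$ with $\tau\le t$, the \emph{value} $a_D(f,t)$ is the total size of the pages in $R_D(t)\cap B$ whose last request up to $t$ is earlier than $\tau$. This is the space that $f$ would free at time $t$.

\begin{fact}\label{fact:value}
The following hold for $f=(B,\tau)$ and $\tau\le t$.
\begin{enumerate}
\item The value $a_D(f,t)$ is non-decreasing in $\tau$ and non-increasing in $t$. It is zero unless $\tau>\ell_D(B,t)$.
\item Let $F$ be a set of flushes. Let $g_B$ be the largest value at time $t$ of a flush of $B$ in $F$ at or before $t$, or $0$ if there is none. Then
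\[
s(R_{D\cup F}(t))=s(R_D(t))-\sum_B g_B,\qquad
a_{D\cup F}(f,t)=\max\{0,\,a_D(f,t)-g_B\}.
\]
\end{enumerate}
\end{fact}
\begin{proof}
The value counts the pages of $B$ that are requested in $[\ell_D(B,t),\tau)$ and not in $[\tau,t]$. This gives the first part. For the second, order $R_D(t)\cap B$ by last request. Each flush of $B$ removes a prefix of this order.
\end{proof}

The LP has a variable $x_f\ge0$ for every flush and minimizes $c(x)=\sum_f c_fx_f$. We call $x_f$ the \emph{mass} of $f$. The constraints are the \textbf{block cover inequalities}
\begin{equation}\label{eq:cover}
\sum_{f=(B,\tau):\ \tau\le t}\min\{V_D(t),\,a_D(f,t)\}\,x_f\ \ge\ V_D(t)
\qquad\forall D,\ \forall t \text{ with } V_D(t)>0 .
\end{equation}
Every valid set $F$ satisfies them. Indeed, $R_{D\cup F}(t)\subseteq R_F(t)$, so $\sum_Bg_B\ge V_D(t)$, and this remains true when each term is capped at $V_D(t)$.

Only one set $D$ is needed for the rounding. For $\theta>0$, the \emph{threshold set} $D(x,\theta)$ is built by scanning each block $B$ in time order. The flush $(B,t)$ is added whenever the mass of the flushes of $B$ after its last added flush, up to and including time $t$, is at least $\theta$. A \emph{segment} of a set $D$ is a maximal run of flushes $(B,\tau),(B,\tau+1),\dots$ none of which is in $D$. By construction,
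\begin{equation}\label{eq:threshold}
D(x,\theta)\text{ costs at most } c(x)/\theta,\text{ and each of its segments has mass less than }\theta .
\end{equation}
By Fact~\ref{fact:value}, the flushes of one block that have positive value at a given time all lie in one segment. Call $x$ \textbf{$\theta$-feasible} if it satisfies (\ref{eq:cover}) for $D=D(x,\theta)$ and all $t$.

\medskip
\noindent\textbf{Note on Solving the LP:} Such solutions can be found both offline and online. The proofs use standard methods and are in Appendix~\ref{sec:solve}.

\begin{lemma}\label{lem:lpoff}
For rational $\theta>0$, a $\theta$-feasible $x$ with $c(x)\le\opt$ can be computed in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:lpon}
For $0<\theta\le1/2$ there is a deterministic online algorithm that fixes the variables $x_{(B,t)}$ at step $t$ and produces a $\theta$-feasible $x$ with $c(x)\le 2\ln(1+3k)\cdot\opt$.
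\end{lemma}

\section{The Rounding Algorithm}\label{sec:alg}

Let $\alpha=\lceil64\ln(e\Delta)\rceil$. The input is a $(1/\alpha)$-feasible solution $x$ that is revealed online and does not depend on the random choices of the rounding. Let $D=D(x,1/\alpha)$, and write $V(t)$ and $a(f,t)$ for the demands and values with respect to $D$.

\medskip
\noindent\textbf{Informal Algorithm Description and Intuition:} The algorithm performs the flushes in $D$ and samples the others at rate $\alpha$. This meets any one constraint with good probability. When the cache overflows, it draws a new sample from the earlier flushes and performs the sampled ones now. By Fact~\ref{fact:value}, delaying a flush to the present can only increase its value.

Sampling all earlier flushes again could be very expensive, since their total mass is not bounded by a constant. The $i$th repair therefore considers only the \emph{critical} flushes, those that cover at least a $2^{-i}$ fraction of the current demand. Flushes that cover a smaller fraction behave predictably in the first sample, so they are rarely the cause of a failure.

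\subsection{Formal Algorithm Description}

\noindent\textbf{Epochs:} The first epoch begins at time $1$. If the current epoch began at time $b$, then a time $t>b$ begins a new epoch when
\begin{itemize}
\item $D$ contains a flush at time $t$, or
\item the flushes at times in $(b,t]$, over all blocks, have total mass at least $1/4$.
\end{itemize}
During an epoch that begins at $b$, a flush $(B,\tau)$ is \emph{old} if $\tau\le b$. At a time $t$ of the epoch with $V(t)>0$, the \emph{share} of an old flush is
\[
u_f(t)=\min\{1,\ a(f,t)/V(t)\}.
\]
A set of flushes \emph{fails} at $t$ if the shares of its old flushes sum to less than $1$.

\medskip
\noindent\textbf{Sampling:} To \emph{sample} a set of flushes outside $D$, choose at most one of them in each segment of $D$, choosing $f$ with probability $\alpha x_f$. Different segments are independent. This is possible by (\ref{eq:threshold}).

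The \emph{primary sample} $Z_0$ is a sample of all flushes outside $D$. It is drawn online. Each segment receives a uniform number in $[0,1)$, and the chosen flush is the one at which $\alpha$ times the running mass of the segment first exceeds this number.

\medskip
\noindent\textbf{Step $t$ of the Algorithm:}
\begin{enumerate}
\item Perform the flushes of $D$ and of $Z_0$ that have time $t$.
\item If an epoch begins at $t$, set $i=0$.
\item While $V(t)>0$ and $Z_i$ fails at $t$, make a \emph{repair} as follows. Increase $i$ by one. Let $Z_i$ be a fresh sample of the old flushes with $u_f(t)\ge2^{-i}$. For every $(B,\tau)\in Z_i$, perform the flush $(B,t)$.
\end{enumerate}

\section{Bounding the Cost and Feasibility of the Algorithm}\label{sec:analysis}

The analysis first records how shares evolve in an epoch. Feasibility follows at once. The remaining task is to bound the cost of the repairs. For a time $t$ with $V(t)>0$, let
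\[
m(t)=\sum_{f\text{ old}}x_f\,u_f(t).
\]

\begin{lemma}\label{lem:epoch}
Within an epoch, $V(t)$ is non-decreasing. Once it is positive, every share is non-increasing, so is $m(t)$, and $m(t)\ge3/4$. In the first epoch, $V(t)$ is never positive.
\end{lemma}
\begin{proof}
After the first step of the epoch, $D$ has no flush in it, so $R_D(t)$ only grows. Values are non-increasing by Fact~\ref{fact:value}, and hence so are shares. Divide (\ref{eq:cover}) by $V(t)$. The flushes that are not old contribute less than $1/4$, which gives $m(t)\ge 3/4$. In the first epoch every old flush has time $1$ and value $0$, so $V(t)>0$ is impossible.
\end{proof}

\noindent\textbf{Feasibility of the Algorithm:} The loop in Step 3 ends with probability one, as Section~\ref{sec:repair} shows.

\begin{lemma}\label{lem:feasible}
The set of flushes performed by the algorithm is valid.
\end{lemma}
\begin{proof}
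If $V(t)\le0$, then $D$ suffices at time $t$. Otherwise the step ends with a sample $Z_i$ that does not fail. Its old flushes with positive value belong to different blocks, because it has at most one flush per segment. Their values sum to at least $V(t)$. Each was performed between its own time and $t$. By Fact~\ref{fact:value}, they free space at least $V(t)$.
\end{proof}

\noindent\textbf{Bounding the Cost of the Algorithm:} The central claim is that repairs are cheap in every epoch, however long the epoch is. Its proof is in Section~\ref{sec:repair}.

\begin{lemma}\label{lem:repair}
The expected cost of the repairs in one epoch is at most $12\,\alpha\,c_{\max}\,e^{-3\alpha/64}$.
\end{lemma}

\begin{lemma}\label{lem:total}
The expected cost of the algorithm is at most $60\,\alpha\,c(x)$.
\end{lemma}
\begin{proof}
The set $D$ costs at most $\alpha c(x)$, and so does $Z_0$ in expectation. The first epoch has no repairs. Every later epoch is started by a flush of $D$ or by mass $1/4$, so there are at most $(\alpha+4)\,c(x)/c_{\min}$ of them. By Lemma~\ref{lem:repair}, the repairs cost at most
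\[
12(\alpha+4)\cdot\Delta e^{-\alpha/64}\cdot\alpha e^{-\alpha/32}\cdot c(x)
\ \le\ 12(\alpha+4)\cdot\frac1e\cdot\frac{32}{e}\cdot c(x)
\ \le\ 52(\alpha+4)\,c(x)
\]
in expectation. Since $\alpha\ge64$, the total is at most $60\alpha\, c(x)$.
\end{proof}

Lemmas~\ref{lem:flush}, \ref{lem:lpon}, \ref{lem:feasible} and \ref{lem:total} prove the upper bound in Theorem~\ref{thm:online}. The matching lower bound for equal costs holds already for paging \cite{Fiat}. Using Lemma~\ref{lem:lpoff} in place of Lemma~\ref{lem:lpon}, together with Lemma~\ref{lem:reverse}, gives the $O(\log(2\Delta))$ bound in Theorem~\ref{thm:offline}.

\subsection{Proof of Lemma~\ref{lem:repair}: Expected Cost of the Repairs in an Epoch}\label{sec:repair}

Fix an epoch and let $t^*$ be its last step. If $V(t^*)\le0$ there are no repairs, so assume $V(t^*)>0$. The epoch and all shares are determined by $x$ and are not random. By Lemma~\ref{lem:epoch}, a sample that fails at some time also fails at all later times of the epoch. In particular it fails at $t^*$.

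\begin{lemma}\label{lem:one}
Fix a time $t$ of the epoch with $V(t)>0$. Let $H$ be a set of old flushes whose shares at $t$ are positive and at most $M$, and suppose $\sum_{f\in H}x_fu_f(t)\ge z\ge3/8$. Then a sample of any set containing $H$ fails at $t$ with probability at most $e^{-\alpha z/(8M)}$.
\end{lemma}
\begin{proof}
For each segment consider the share of the sampled flush if it lies in $H$, and $0$ otherwise. These variables are independent and lie in $[0,M]$. Their sum has mean at least $\alpha z\ge2$. Apply Theorem~\ref{thm:chernoff}.
\end{proof}

Let $i^*\ge1$ be the least integer such that the old flushes with $u_f(t^*)\ge2^{-i^*}$ contribute at least $3/8$ to $m(t^*)$. It exists because $m(t^*)\ge3/4$. Put $q=2^{i^*-1}$ and $\kappa=3\alpha/64\ge3$. Let $\mathcal F$ be the event that $Z_0$ fails during the epoch, and on this event let $t_0$ be the first time it fails.

A large $q$ means that many repairs may be needed. The next lemma shows that it also makes $\mathcal F$ very unlikely.

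\begin{lemma}\label{lem:first}
$\ex[\,m(t_0)\cdot\mathbf 1_{\mathcal F}\,]\le2q\,e^{-\kappa q}$.
\end{lemma}
\begin{proof}
The old flushes with $u_f(t^*)\le1/q$ contribute at least $3/8$ to $m(t^*)$. For $q=1$ this holds because all shares are at most $1$. For $q>1$ it follows from the minimality of $i^*$. Lemma~\ref{lem:one} at time $t^*$ gives $\Pr[\mathcal F]\le e^{-\kappa q}$.

Now fix $z\ge1$. Let $t_z$ be the last time of the epoch with $V(t_z)>0$ and $m(t_z)\ge z$. If $\mathcal F$ occurs and $m(t_0)\ge z$, then $t_z$ exists and $t_0\le t_z$, so $Z_0$ fails at $t_z$. By Lemma~\ref{lem:one} with $M=1$, this has probability at most $e^{-\alpha z/8}$. Therefore
\[
\ex[\,m(t_0)\mathbf 1_{\mathcal F}\,]
=\int_0^\infty\Pr[\mathcal F,\ m(t_0)\ge z]\,dz
\le q\,e^{-\kappa q}+\int_q^\infty e^{-\alpha z/8}\,dz
\le 2q\,e^{-\kappa q}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:later}
Condition on any outcome of $Z_0$ in $\mathcal F$. The expected cost of the repairs in the epoch is then at most $6q\,\alpha\,c_{\max}\,m(t_0)$.
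\end{lemma}
\begin{proof}
Suppose the $i$th repair takes place at time $t\ge t_0$. Its critical flushes have share at least $2^{-i}$, so their total mass is at most $2^im(t)\le2^im(t_0)$. Given the past, the expected cost of this repair is at most $\alpha\,c_{\max}\,2^im(t_0)$.

Now let $i\ge i^*$. Shares are non-increasing, so the critical flushes include every old flush with $u_f(t^*)\ge2^{-i^*}$, whatever $t$ is. By Lemma~\ref{lem:one}, $Z_i$ fails at $t^*$ with probability at most $e^{-\kappa}\le1/4$, again given the past. If it does not fail at $t^*$, the epoch has no further repair. So repair number $i^*+j$ takes place with probability at most $4^{-j}$. The expected cost is at most $\alpha\,c_{\max}\,m(t_0)$ times
\[
\sum_{i=1}^{i^*}2^i+\sum_{j\ge1}2^{i^*+j}\,4^{-j}\ \le\ 3\cdot2^{i^*}\ =\ 6q. \qedhere
\]
\end{proof}

The proof also shows that the expected number of repairs in the epoch is at most $i^*+1$. Positive shares are at least $1/V(t^*)$, so this is polynomial in the input size.

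\begin{proofof}{Lemma~\ref{lem:repair}}
By Lemmas~\ref{lem:first} and \ref{lem:later}, the expected cost is at most $12\,\alpha\,c_{\max}\,q^2e^{-\kappa q}$. Since $\kappa\ge2$, the function $q^2e^{-\kappa q}$ is non-increasing for $q\ge1$, and so it is at most $e^{-\kappa}$.
\end{proofof}

\section{Rounding for Arbitrary Block Costs}\label{sec:weighted}

This section proves the $O(\log(2\lambda))$ bound in Theorem~\ref{thm:offline}. When costs vary widely, an epoch may be too cheap to pay for a repair. The repairs are instead charged to the flushes that are sampled again, as in \cite{Moseley}.

Let $x$ be a $(1/4)$-feasible solution from Lemma~\ref{lem:lpoff}. Put $D=D(x,1/4)$ and $V(t)=V_D(t)$. Let
\[
h=\lceil8\ln(8\lambda)\rceil,\qquad \alpha_i=2^{i+3}(h+1)\quad(i\ge1).
\]
The algorithm maintains a set $G$ of flushes, initially $D$. A time $t$ is \emph{overfull} if $s(R_G(t))>k$, which implies $V(t)>0$. Each overfull time has a list $A_t$, initially all flushes with positive mass and time at most $t$. The algorithm stops when no time is overfull.

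\medskip
\noindent\textbf{Phase $i$ of the Algorithm:} Let $K_i$ be the union of the lists of the overfull times, and let $x^i$ be $x$ restricted to $K_i$.
\begin{enumerate}
\item Add $D(x^i,1/\alpha_i)$ to $G$ and call the result $G'$.
\item For each time $t$ that is still overfull, do the following. Delete from $A_t$ the flushes with $a_{G'}(f,t)=0$. For each remaining flush $f$, define
\begin{itemize}
\item its \emph{weight} $x_f\min\{V(t),a_{G'}(f,t)\}$;
\item its \emph{class} $\lfloor\log_2a_{G'}(f,t)\rfloor$;
\item its \emph{expiry}, the last time at which its value under $G'$ is in this class.
\end{itemize}
Sort $A_t$ by increasing flush time, and let $L_t$ be the shortest prefix of weight at least $hV(t)/\alpha_i$. Define $M_t$ in the same way, sorting by decreasing expiry. Delete $L_t\cup M_t$ from $A_t$. The flushes left in $A_t$ are \textbf{critical} for $t$.
\item Independently in each segment of $G'$, choose at most one flush, choosing $f$ with probability $\alpha_ix^i_f$. Add the chosen flushes to $G$.
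\end{enumerate}
Step 3 is possible because each segment of $G'$ has $x^i$-mass less than $1/\alpha_i$. The next lemma shows that the prefixes in Step 2 exist.

\begin{lemma}\label{lem:weight}
If $t$ is overfull after Step 1, then $A_t$ has weight at least $V(t)/2$.
\end{lemma}
\begin{proof}
Let $g_B$ be the space that $G'$ frees in block $B$ at time $t$ beyond what $D$ frees. Since $t$ is overfull, $\sum_Bg_B<V(t)$. By Fact~\ref{fact:value}, passing from $D$ to $G'$ lowers the value of a flush of $B$ by at most $g_B$. The flushes of $B$ with positive value under $D$ have mass less than $1/4$. By (\ref{eq:cover}), the \emph{initial} list therefore has weight at least $3V(t)/4$ under $G'$.

Consider an earlier phase $j$. A flush of positive weight lay in a segment, so it had mass less than $1/\alpha_j$ and weight at most $V(t)/\alpha_j$. Thus $L_t\cup M_t$ had weight at most $2(h+1)V(t)/\alpha_j$. Weights only fall as $G$ grows. The deleted flushes now have total weight at most $\sum_{j\ge1}2(h+1)V(t)/\alpha_j=V(t)/4$.
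\end{proof}

\begin{lemma}\label{lem:survive}
Given the earlier phases, each $f\in K_i$ belongs to $K_{i+1}$ with probability at most $1/4$.
\end{lemma}
\begin{proof}
The flush $f$ is in $K_{i+1}$ only if it is critical for a time that is overfull after Step 3. Group the times for which $f$ is critical by the class of $f$. The values of $f$ are the sizes of a decreasing chain of subsets of one block, so there are at most $\lambda$ groups. Fix a group. The expiry of $f$ is the same at all its times. Let $t^*$ be a time of the group with the largest $V(t^*)$.

Let $Y_L$ be the sum of $\min\{V(t^*),a_{G'}(f',t^*)\}$ over the chosen flushes $f'\in L_{t^*}$, and define $Y_M$ from $M_{t^*}$ in the same way. These flushes have positive value at $t^*$, so the chosen ones lie in different blocks. Each of $Y_L$ and $Y_M$ is a sum of independent variables in $[0,V(t^*)]$ and has mean at least $hV(t^*)$. Since $h\ge4$, Theorem~\ref{thm:chernoff} shows that both are at least $2V(t^*)$, except with probability $2e^{-h/8}$. Suppose that both are, and let $t$ be a time of the group.

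If $t\le t^*$, consider the flushes in $L_{t^*}$. They are no later than $f$, and hence no later than $t$. Their values at $t$ are at least their values at $t^*$.

If $t>t^*$, consider the flushes in $M_{t^*}$. They expire no earlier than $f$, and hence no earlier than $t$. Their values at $t$ are at least half their values at $t^*$.

In both cases the chosen flushes free space at least $V(t^*)\ge V(t)\ge V_{G'}(t)$ at time $t$. So no time of the group remains overfull. A union bound over the groups gives $2\lambda e^{-h/8}\le1/4$.
\end{proof}

Steps 1 and 3 each cost at most $\alpha_i\,c(x^i)$ in expectation. By Lemma~\ref{lem:survive}, $\ex[c(x^i)]\le4^{1-i}c(x)$. Including $D$, the expected cost is at most
\[
4c(x)+\sum_{i\ge1}2\alpha_i\,4^{1-i}c(x)=\big(4+64(h+1)\big)\,c(x)=O(\log(2\lambda))\cdot\opt .
\]
Once $1/\alpha_i$ is below the smallest positive mass, Step 1 adds all of $K_i$ to $G$. All weights are then zero, so by Lemma~\ref{lem:weight} no time is overfull. The solution $x$ has polynomial bit length, so there are polynomially many phases. With Lemmas~\ref{lem:flush} and \ref{lem:reverse}, this completes the proof of Theorem~\ref{thm:offline}.

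\section{Conclusion}

This paper determines the randomized competitive ratio of block-aware caching with equal eviction costs, and gives a constant approximation offline in both cost models. Both follow from rounding cover inequalities by repeated sampling of critical variables.

Two questions about unequal block costs remain open. The first is whether the factor $\log\Delta$ in Theorem~\ref{thm:online} can be removed, or replaced by $\log\lambda$ as it can offline. The second is whether pages of size one admit a constant approximation for arbitrary costs. Theorem~\ref{thm:hard} does not rule this out, because its instances use exponentially large sizes.

\appendix

\section{Solving the Linear Program}\label{sec:solve}

The offline proof separates only the inequalities that the rounding uses, following Carr et al.\ \cite{Carr}.

\begin{proofof}{Lemma~\ref{lem:lpoff}}
For an integer $Y$, consider the polytope of all $x$ with entries in $[0,1]$ that satisfy $c(x)\le Y$ and every inequality (\ref{eq:cover}). It is nonempty if $Y\ge\opt$. Run the ellipsoid method \cite{GLS} on it. At a query point $x$, check the bounds, the cost, and the at most $T$ inequalities for $D(x,\theta)$. If all hold, stop and return $x$. Otherwise return a violated inequality.

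All inequalities have polynomial encoding length. So in polynomial time the method either returns a $\theta$-feasible point of cost at most $Y$, or shows that the polytope is empty and hence $Y<\opt$. Binary search finds a successful $Y$ for which $Y-1$ is negative or unsuccessful. This $Y$ is at most $\opt$.
\end{proofof}

\medskip
The online proof is a multiplicative update in the style of \cite{BN}. An $O(\log k)$-competitive fractional algorithm was already given in \cite{CLNT}. The version here allows sizes and maintains the threshold set.

\begin{proofof}{Lemma~\ref{lem:lpon}}
The algorithm keeps auxiliary weights $w_f$, initially zero, and the set $D=D(x,\theta)$. At step $t$ it may raise $w_{(B,\tau)}$ for any $\tau\le t$, and it raises $x_{(B,t)}$ by the same amount. When the $x$-mass of $B$ after its last flush in $D$ reaches $\theta$, the flush $(B,t)$ joins $D$. All flushes of $B$ then have value zero at time $t$, and their weights are not raised again in this step.

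Two properties follow. First, values are non-decreasing in the flush time, so if $w$ satisfies (\ref{eq:cover}) for $D$ and $t$, then so does $x$. Second, the flushes of $B$ later than $\ell_D(B,t)$ have total weight at most $\theta$.

\smallskip
\noindent\textbf{The update.} Let $r_1<\dots<r_n$ be the last request times of the pages in $R_D(t)\cap B$. Split the flushes of $B$ into \emph{groups} according to the time intervals $(r_1,r_2],\dots,(r_{n-1},r_n],(r_n,t]$, omitting the last if it is empty. These groups contain exactly the flushes of positive value, and the value is constant on each group. For a group $I$, let $w(I)$ be its total weight and let $u_I=\min\{1,a_D(f,t)/V_D(t)\}$ for $f\in I$.

While $V_D(t)>0$ and $\sum_Iu_Iw(I)<1$, advance a clock $y$ continuously. Raise the weight of every group $I$, in every block $B$, at the rate
\[
\frac{dw(I)}{dy}=\frac{u_I}{c_B}\Big(w(I)+\frac1{3k}\Big).
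\]
The increase may be placed on any flush of $I$. When the loop ends, the inequality for $D$ and $t$ holds. Later steps do not affect it, so $x$ is $\theta$-feasible.

\smallskip
\noindent\textbf{The cost per unit of clock.} At the end of a step, either $V_D(t)\le0$ or
\[
V_D(t)\le\sum_fa_D(f,t)\,w_f\le\theta\,s(R_D(t))=\theta\,(k+V_D(t)).
\]
Since $\theta\le1/2$, in both cases $s(R_D(t))\le2k$. The next request adds at most $k$. So there are never more than $3k$ resident pages, and never more than $3k$ groups. Hence $c(x)$ grows at rate at most $\sum_Iu_Iw(I)+1\le2$.

\smallskip
\noindent\textbf{The total clock.} Let $F^*$ be an optimal valid set and fix $f=(B,\tau)\in F^*$. Let $u_f$ be $u_I$ for the group $I$ containing $f$, and $0$ when $f$ is in no group. Once the value of $f$ is zero it stays zero.

While the value is positive, the group of $f$ only grows from step to step. Its left end is the largest last request time before $\tau$ of a resident page, and this can only decrease. Its right end is the smallest such time at or after $\tau$, or $t$ if there is none, and this can only increase. The weight $W$ of this group therefore never decreases. It is at most $\theta$, and $\ln(W+\frac1{3k})$ grows at rate $u_f/c_B$. Thus
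\[
\int u_f\,dy\le c_B\ln(1+3k).
\]
Whenever the clock runs, $F^*$ satisfies (\ref{eq:cover}) for the current $D$ and $t$, so $\sum_{f\in F^*}u_f\ge1$. The clock therefore advances by at most $\ln(1+3k)\cdot\opt$ in total. In particular every step ends, and $c(x)\le2\ln(1+3k)\cdot\opt$.
\end{proofof}

\section{Hardness with Page Sizes and Unequal Block Costs}\label{sec:hard}

The reduction is from set cover with $L$ elements and polynomially many sets. For some constant $\gamma'>0$, this problem is NP-hard to approximate within $\gamma'\log L$ \cite{RS}.

\begin{proofof}{Theorem~\ref{thm:hard}}
Let $U_1,\dots,U_N$ be sets that cover $\{1,\dots,L\}$, and let $z$ be the size of a smallest cover. Put $W_j=(N+1)^{L-j}$. For each $i$, create a \emph{heavy} block $B_i$ of cost $L$. For each $j\in U_i$, it has a page of \emph{index} $j$ and size $W_j$. Create one more block $Q$ of cost $1$, with pages $q_1,\dots,q_L$ of sizes $W_1,\dots,W_L$. Let $k$ be the total size of the heavy pages. Then $\Delta=L$ and $\lambda\le\beta\le L$. The heavy pages of index greater than $j$ have total size at most $N\sum_{j'>j}W_{j'}<W_j$.

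A \emph{pass} has $L$ rounds. Round $1$ requests all heavy pages and then $q_1$. Round $j\ge2$ requests all heavy pages of index less than $j$ and then $q_j$. The request sequence consists of $N$ passes.

Given a cover of size $z$, flush its blocks at each request to $q_1$, and flush $Q$ at the step after each request to $Q$. When $q_j$ is requested, a heavy page of index $j$ is not resident, so $q_j$ fits. At all other times only heavy pages are resident. The cost is at most $N(Lz+L)\le2NLz$. By Lemma~\ref{lem:reverse}, the reversed sequence has fetching cost at most $2NLz+NL+1\le4NLz$.

Conversely, take a schedule of cost $Y$, either in the eviction model or in the fetching model on the reversed sequence. By Lemmas~\ref{lem:flush} and \ref{lem:reverse}, it gives a valid set of flushes of cost at most $Y$. Some pass contains at most $Y/(NL)$ heavy flushes. When $q_j$ is requested in this pass, heavy pages of total size at least $W_j$ are not resident. One of them has index at most $j$. There are two cases.
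\begin{itemize}
\item Its index is $j$. Then a block $B_i$ with $j\in U_i$ is flushed in this pass.
\item Its index is less than $j$. Then it was requested in round $j$, so round $j$ contains a heavy flush.
\end{itemize}
Take every set whose block is flushed in the pass. For each round $j$ that contains a heavy flush, also take one set containing $j$. This is a cover of size at most $2Y/(NL)$. A $\rho$-approximation in either model therefore gives an $8\rho$-approximation for set cover, and the theorem follows with $\gamma=\gamma'/8$.
\end{proofof}

\section{Concentration Inequality}

The analysis uses the following standard form of the Chernoff bound.

\begin{theorem}\label{thm:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,M]$, and let $\mu=\ex[Y]$. Then $\Pr[Y\le\mu/2]\le e^{-\mu/(8M)}$.
\end{theorem}

\end{document}
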